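\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of the middle-stair theorem]{A short proof of the middle-stair theorem\\ for parallel chip-firing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Lannan proved that every parallel chip-firing game on a connected graph
with more than $2|E|-|V|$ and fewer than $2|E|$ chips has eventual period $2$.
Their proof relies on the computer-assisted nonclumpiness theorem of Jiang,
Scully and Zhang. We give a self-contained proof of about half a page, by
exhibiting an energy that drops whenever a vertex fires twice in a row or waits
twice in a row. The same energy shows that the $2$-cycle is reached after
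polynomially many rounds.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite connected simple graph with $n$ vertices, $m$ edges
and degrees $d(v)$. A \emph{configuration} $\sigma\colon V\to\{0,1,2,\dots\}$
places $\sigma(v)$ chips on each vertex $v$, and $|\sigma|$ is the total number
of chips. In each round of the \emph{parallel chip-firing game}, every vertex
$v$ holding at least $d(v)$ chips \emph{fires}, sending one chip to each
neighbor. The other vertices \emph{wait}. Chips are conserved, so the game
visits finitely many configurations and eventually enters a cycle. The length of
this cycle is the \emph{period}. The fraction of vertices that fire, averaged
over the cycle, is the \emph{activity}.

\begin{theorem}[Wang and Lannan \cite{WL}]\label{thm:main}
If $2m-n<|\sigma|<2m$, then in the game started from $\sigma$ every vertex
eventually alternates between firing and waiting. The game has period $2$ and
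activity $\frac12$.
\end{theorem}

Both bounds are sharp, as the fixed configurations $d-1$ and $d$ show.

\subsection*{Previous work}
Theorem~\ref{thm:main} was conjectured by Ji, Li and Wang \cite{JLW}, who
excluded periods $3$ and $4$ and settled the graphs $K_{a,a}$. It was known for
trees \cite{BG,BCX}, cycles \cite{DA} and complete graphs \cite{Le}, and Jung
\cite{Ju} proved it for all $K_{a,b}$.

To our knowledge, the only previous proof for all graphs is that of Wang and
Lannan \cite{WL}, who credit it to GPT-5.6-Sol. It has two stages. The first
shows in five lemmas that the activity is $\frac12$. It selects an extremal
waiting round for each vertex, bounds a charge on each edge, and passes to a
complementary game, using results from \cite{Ji,KK}. The second stage deduces
period $2$ from the nonclumpiness theorem of Jiang, Scully and Zhang
\cite[Theorem~6.2]{JSZ}: on the eventual cycle, no vertex both fires twice in a
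row and waits twice in a row. That theorem rests in turn on an inequality for
binary strings, which is verified by running the Bellman--Ford algorithm on a
digraph with $64$ vertices and $256$ edges \cite[Theorem~5.1]{JSZ}. The proofs
for complete bipartite graphs in \cite{JLW,Ju} also use nonclumpiness.

\subsection*{What is new}
We replace both stages, and all the results they cite, by the single identity
\eqref{eq:drop} below. It gives the period and the activity at once. The proof
uses no earlier result on chip-firing and no computation, and
Section~\ref{sec:proof} contains all of it. Section~\ref{sec:more}, which is not
needed for the theorem, draws two more consequences from the same calculation.
One is a polynomial bound on the time needed to reach the cycle, which appears
to be new. The other recovers the activity bounds of \cite{WL}.

An energy that pairs two consecutive states is a classical tool for proving
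period at most $2$ in symmetric threshold networks; see Goles and Olivos
\cite{GO} for that theorem and Goles, Fogelman-Souli\'e and Pellegrin \cite{GFP}
for the energy. Long and Narayanan \cite{LN} used such an energy for the
diffusion game. Pairing chip configurations through the inverse Laplacian is
also standard; see Baker and Shokrieh \cite{BS}. Our observation is that these
two ideas apply together once the configuration is shifted to have sum zero.
The hypothesis $2m-n<|\sigma|<2m$ is just what makes the shifted configuration
positive at firing vertices and negative at waiting ones.

\section{The proof}\label{sec:proof}

Let $\sigma_t$ be the configuration after $t$ rounds. Put $F_t(v)=1$ if
$\sigma_t(v)\ge d(v)$, and $F_t(v)=0$ otherwise. The rule of the game is
\[
  \sigma_{t+1}=\sigma_t-LF_t,
  \qquad\text{where}\quad (Lx)(v)=\sum_{w\sim v}\bigl(x(v)-x(w)\bigr).
\]
The Laplacian $L$ is a symmetric operator on $\mathbb{R}^V$, and
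$x\cdot Lx=\sum_{vw\in E}(x(v)-x(w))^2$. Since $G$ is connected, the kernel of
$L$ is spanned by the all-ones vector $\one$. So for each $z$ with sum zero
there is a unique $y$ with sum zero such that $Ly=z$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
  \theta=\frac{2m-|\sigma|}{n},
  \qquad z_t(v)=\sigma_t(v)-d(v)+\theta .
\]
Then $z_t$ has sum zero. The hypothesis says that $0<\theta<1$. Since chip
counts are integers,
\begin{equation}\label{eq:sign}
  z_t(v)>0\ \text{ if } F_t(v)=1,
  \qquad z_t(v)<0\ \text{ if } F_t(v)=0 .
\end{equation}

Let $y_t$ be the solution of $Ly_t=z_t$ with sum zero, and define the
\emph{energy}
\[
  H_t=y_t\cdot z_{t+1}.
\]
Let $t\ge1$. By symmetry of $L$, we have
$H_{t-1}=y_{t-1}\cdot Ly_t=y_t\cdot z_{t-1}$. Two rounds of the game, together
with $L\one=0$, give
\begin{equation}\label{eq:two}
  z_{t-1}-z_{t+1}=\sigma_{t-1}-\sigma_{t+1}=L(F_{t-1}+F_t-\one).
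\end{equation}
Taking the dot product of \eqref{eq:two} with $y_t$, and using symmetry again,
we get
\begin{equation}\label{eq:drop}
  H_{t-1}-H_t\;=\;z_t\cdot(F_{t-1}+F_t-\one)
  \;=\sum_{v:\,F_{t-1}(v)=F_t(v)}|z_t(v)| .
\end{equation}
The second equality holds by \eqref{eq:sign}, because $F_{t-1}(v)+F_t(v)-1$ is
$1$ if $v$ fires in both rounds, $-1$ if $v$ waits in both, and $0$ otherwise.

Thus $H_t$ never increases. It is determined by $\sigma_t$, so it takes finitely
many values and is eventually constant. No entry of $z_t$ is zero, so for all
large $t$ the sum in \eqref{eq:drop} is empty. That is, $F_{t-1}+F_t=\one$:
every vertex alternates, and the activity is $\frac12$. For such $t$ we have
$\sigma_{t+1}=\sigma_{t-1}$ by \eqref{eq:two}, while
$\sigma_t\ne\sigma_{t-1}$ because $F_t\ne F_{t-1}$. So the period is $2$.
\end{proof}

\begin{example}
On the path with three vertices, start from $(2,0,0)$, so that $\theta=\frac23$.
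\[
\begin{array}{c|c|c|c|r}
 t&\sigma_t&F_t&3z_t&9H_t\\ \hline
 0&(2,0,0)&(1,0,0)&(5,-4,-1)&11\\
 1&(1,1,0)&(1,0,0)&(2,-1,-1)&-1\\
 2&(0,2,0)&(0,1,0)&(-1,2,-1)&-4\\
 3&(1,0,1)&(1,0,1)&(2,-4,2)&-4
\end{array}
\]
At $t=1$ all three vertices repeat their action, and the energy drops by
$\frac23+\frac13+\frac13$. At $t=2$ only the last vertex does, and the energy
drops by $\frac13$. At $t=3$ none does, and $\sigma_4=\sigma_2$.
\end{example}

\section{Two further consequences}\label{sec:more}

\begin{corollary}
Let $G$ have diameter $D$. If $2m-n<|\sigma|<2m$, then the game enters its
$2$-cycle after at most $8nm^2D$ rounds.
\end{corollary}

\begin{proof}
We first bound the energy. Since $z_t(v)>-d(v)$, the negative entries of $z_t$
have total absolute value at most $2m$. The positive entries have the same
total, since $z_t$ has sum zero. Hence
\begin{equation}\label{eq:osc}
  |x\cdot z_t|\le 2m\,(\max x-\min x)
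  \qquad\text{for all } x\in\mathbb{R}^V \text{ and } t\ge0 .
\end{equation}
Let $r=\max y_t-\min y_t$. The Cauchy--Schwarz inequality along a shortest path
from a maximum of $y_t$ to a minimum gives
\[
  r^2\le D\sum_{vw\in E}\bigl(y_t(v)-y_t(w)\bigr)^2
  =D\,y_t\cdot z_t\le 2mDr .
\]
So $r\le 2mD$, and \eqref{eq:osc} gives $|H_t|=|y_t\cdot z_{t+1}|\le 4m^2D$.

Let $s$ be the first time at which $F_s+F_{s+1}=\one$. Then
$\sigma_{s+2}=\sigma_s$. For $1\le t\le s$ the sum in \eqref{eq:drop} is
nonempty, and it is at least $1/n$ because each $nz_t(v)$ is a nonzero integer.
Therefore $s/n\le H_0-H_s\le 8m^2D$.
\end{proof}

\begin{corollary}[{\cite[Lemmas~3.4 and~3.5]{WL}}]
Let $\sigma$ be any configuration, and let $a$ be its activity. If $a<\frac12$,
then $|\sigma|\le 2m-n$. If $a>\frac12$, then $|\sigma|\ge 2m$.
\end{corollary}

\begin{proof}
Define $\theta$, $z_t$ and $H_t$ as before. Whatever the value of $\theta$, the
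first equality in \eqref{eq:drop} holds, with $z_t(v)\ge\theta$ at firing
vertices and $-z_t(v)\ge1-\theta$ at waiting ones. Let $T$ be the period, and
let $t$ run over $T$ consecutive large times. Let $A$ count the pairs $(v,t)$
with $F_{t-1}(v)=F_t(v)=1$, and let $B$ count those with
$F_{t-1}(v)=F_t(v)=0$. Then
\[
  A-B=\sum_{v,t}\bigl(F_{t-1}(v)+F_t(v)-1\bigr)=nT(2a-1).
\]
The differences $H_{t-1}-H_t$ sum to zero over a period, so
\[
  0\ \ge\ \theta A+(1-\theta)B\ =\ A+(1-\theta)(B-A)\ =\ B+\theta(A-B).
\]
If $a<\frac12$, then $B>A\ge0$, which forces $\theta\ge1$, that is,
$|\sigma|\le 2m-n$. If $a>\frac12$, then $A>B\ge0$, which forces $\theta\le0$,
that is, $|\sigma|\ge 2m$.
\end{proof}

\end{document}
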